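\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}{Theorem}

\def\Pr{{\mathbb{P}}}
\def\E{{\mathbb{E}}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\en}{\mathbf{e}}
\newcommand{\Mfb}{M_{\mathrm{fb}}^*(n,\varepsilon,P)}

\begin{document}
\title{A Short Proof of the Second-Order Converse for the Parallel Gaussian Channel with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fong and Tan proved that, under a peak power constraint, noiseless feedback improves neither the $\varepsilon$-capacity nor the second-order coding rate of the parallel Gaussian channel. We give a short and elementary proof of their theorem, based on two observations. First, a code operating near capacity rarely decodes correctly unless it spends nearly the water-filling energy on each subchannel. Second, on the event that the subchannel energies take prescribed values, a feedback encoder is dominated by a constant input. The latter follows from spherical symmetry by induction on the blocklength. The proof uses a single auxiliary output distribution, and its only limit theorem is the central limit theorem for i.i.d.\ variables. It also sharpens the $o(\sqrt n)$ remainder in the converse to $O(n^{2/5})$.
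\end{abstract}

\section{Introduction}
A parallel Gaussian channel consists of $L$ additive white Gaussian noise (AWGN) subchannels that share one power budget. At time~$k$, subchannel~$\ell$ produces
\begin{equation}
Y_{\ell,k}=X_{\ell,k}+Z_{\ell,k}, \label{channel}
\end{equation}
where the noises $Z_{\ell,k}\sim\mathcal N(0,N_\ell)$ are independent and $N_\ell>0$. For a given $P>0$, a transmission of length~$n$ must obey the peak power constraint
\begin{equation}
\sum_{\ell=1}^L\sum_{k=1}^n X_{\ell,k}^2\le nP\quad\text{almost surely}. \label{power}
\end{equation}
Water-filling assigns the power $P_\ell=\max\{0,\Lambda-N_\ell\}$ to subchannel~$\ell$, with the level $\Lambda>0$ chosen so that $\sum_\ell P_\ell=P$. The capacity~\cite{Sha49} and the dispersion are
\begin{equation}
\rC=\sum_{\ell=1}^L\frac12\log\Big(1+\frac{P_\ell}{N_\ell}\Big)
\qquad\text{and}\qquad
\rV=\sum_{\ell=1}^L\frac{P_\ell(P_\ell+2N_\ell)}{2(P_\ell+N_\ell)^2}>0. \label{defCV}
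\end{equation}
Without feedback, the largest number of messages that can be sent with average error probability at most $\varepsilon\in(0,1)$ satisfies \cite[Th.~78]{Pol10}, \cite{TanTom15}
\begin{equation}
\log M^*(n,\varepsilon,P)=n\rC+\sqrt{n\rV}\,\Phi^{-1}(\varepsilon)+O(\log n), \label{noFB}
\end{equation}
where $\Phi$ is the standard normal distribution function.

Fong and Tan~\cite[Th.~1]{FT17} showed that feedback cannot improve the first two terms of~\eqref{noFB}. The difficulty is that a feedback encoder can move energy between subchannels in response to the noise, and the variance of the information density depends on where the energy goes. The purpose of this paper is to prove their theorem, for all $L$, all noise variances and all $\varepsilon\in(0,1)$, by a much shorter argument. No result on channels with feedback and no martingale limit theorem is assumed.

\subsection{Related Work}
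The proof in~\cite{FT17} is the only earlier one that we know. It quantizes the energy allocation into polynomially many power types and tests the code against a mixture of output distributions, one for each type. It then constructs modified codes whose allocations are forced to lie in prescribed boxes. Types near water-filling are treated by a moment generating function identity and Curtiss' theorem. The other types are treated by a quadratic bound on the capacity loss and a large deviation bound for each type. We keep the division into near and far allocations, but handle both cases differently.

For $L=1$, Fong and Tan~\cite{FT15} had shown with moment generating functions that feedback does not change the law of the information density when the energy is almost surely constant. Our Lemma~\ref{lemCompare} is a one-sided form of this fact for several subchannels, and it replaces \cite[Lemmas~3 and~4]{FT17}. Related statements for the linear statistic $\sum_kX_kZ_k$ underlie fully adaptive composition in Gaussian differential privacy~\cite{ST22,KTH22}. For discrete memoryless channels, Wagner, Shende and Altu\u{g}~\cite{WSA20} determined when feedback improves the second-order rate.

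Several of our tools are standard. Lemma~\ref{lemChange} is the information spectrum converse~\cite{VH94,Hay09}, restricted to a set of outputs. Spherical symmetry, and the use of an extra symbol to reach an exact energy, appear in the converse without feedback~\cite{PPV10}; extra symbols are also used in~\cite{FT15,FT17}. The principle that the output of a good code resembles the capacity-achieving output distribution was developed by Shamai and Verd\'u~\cite{SV97} and by Polyanskiy and Verd\'u~\cite{PV14}. Section~\ref{secFar} proves the simple instance that we need.

\subsection{Paper Outline}
Section~\ref{secModel} defines the codes and states the theorem. Section~\ref{secPrelim} proves two lemmas, and Section~\ref{secProof} deduces the theorem from them. Section~\ref{secRemarks} explains where the simplification comes from and states the improved remainder. The latter is proved in the Appendix and is not needed for the theorem.

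\subsection{Notation}
Logarithms are natural, and all sets and functions are Borel. For an array $(x_{\ell,k})\in\mathbb R^{L\times m}$, we write $\bx_k\in\mathbb R^L$ for its column at time~$k$, $x_\ell^m\in\mathbb R^m$ for its row on subchannel~$\ell$, and $\bx^m$ for the whole array. Capital letters denote random arrays. With $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the Euclidean norm and inner product, the \emph{energy vector} of $\bx^m$ is
\[
\en(\bx^m)=\big(\|x_1^m\|^2,\ldots,\|x_L^m\|^2\big)\in[0,\infty)^L.
\]
We abbreviate $\Lambda_\ell=P_\ell+N_\ell=\max\{\Lambda,N_\ell\}$.

\section{Parallel Gaussian Channel with Feedback}\label{secModel}
\begin{Definition}
Let the message $W$ be uniform on $\{1,\ldots,M\}$ and independent of the noise. An \emph{$(n,M,P,\varepsilon)$-feedback code} for the channel~\eqref{channel} is given by encoders $\bX_k=f_k(W,\bY^{k-1})$, $1\le k\le n$, that satisfy~\eqref{power}, and a decoder $\hat W=\varphi(\bY^n)$ with $\Pr\{\hat W\ne W\}\le\varepsilon$. We write $\Mfb$ for the supremum of $M$ over such codes.
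\end{Definition}
\medskip
\begin{Definition}
The \emph{$\varepsilon$-capacity} and the \emph{$\varepsilon$-second-order coding rate} are
\[
C_\varepsilon^{\mathrm{fb}}=\liminf_{n\to\infty}\frac{\log\Mfb}{n},
\qquad
\mathrm L_\varepsilon^{\mathrm{fb}}=\liminf_{n\to\infty}\frac{\log\Mfb-nC_\varepsilon^{\mathrm{fb}}}{\sqrt n}.
\]
\end{Definition}
\medskip
\begin{Theorem}[Fong and Tan~\cite{FT17}]\label{thmMain}
For every $\varepsilon\in(0,1)$,
\begin{equation}
\limsup_{n\to\infty}\frac{\log\Mfb-n\rC}{\sqrt n}\le\sqrt{\rV}\,\Phi^{-1}(\varepsilon). \label{main}
\end{equation}
Consequently, $C_\varepsilon^{\mathrm{fb}}=\rC$ and $\mathrm L_\varepsilon^{\mathrm{fb}}\le\sqrt{\rV}\,\Phi^{-1}(\varepsilon)$.
\end{Theorem}
\medskip

Every rate below $\rC$ is achievable with vanishing error probability even without feedback~\cite{Sha49}, so $C_\varepsilon^{\mathrm{fb}}\ge\rC$. The last sentence of the theorem therefore follows from~\eqref{main}, which is what we prove.

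\section{Preliminaries for the Proof of Theorem~\ref{thmMain}}\label{secPrelim}
The fluctuation of the information density is described by the function
\begin{equation}
u(\bx,\bz)=\sum_{\ell=1}^L\frac{2x_\ell z_\ell+P_\ell(1-z_\ell^2/N_\ell)}{2\Lambda_\ell},
\qquad \bx,\bz\in\mathbb R^L. \label{defu}
\end{equation}
The variables $Z_{\ell,k}$ and $1-Z_{\ell,k}^2/N_\ell$ are centered and uncorrelated, with variances $N_\ell$ and~$2$. Hence, for fixed~$\bx$,
\begin{equation}
\E[u(\bx,\bZ_k)]=0,\qquad
\E[u(\bx,\bZ_k)^2]=\sum_{\ell=1}^L\frac{2N_\ell x_\ell^2+P_\ell^2}{2\Lambda_\ell^2}
=\rV+\sum_{\ell=1}^L\frac{N_\ell}{\Lambda_\ell^2}(x_\ell^2-P_\ell). \label{moments}
\end{equation}

\subsection{Change of Measure}
Let $Q$ be the law on $\mathbb R^{L\times n}$ with independent entries distributed as $\mathcal N(0,\Lambda_\ell)$ in row~$\ell$. For a given code, put
\[
S=\sum_{k=1}^n u(\bX_k,\bZ_k).
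\]
\begin{Lemma}\label{lemChange}
For every $(n,M,P,\varepsilon)$-feedback code, every $B\subseteq\mathbb R^{L\times n}$ and every $t\in\mathbb R$,
\[
\Pr\{\hat W=W,\ \bY^n\in B,\ S\le t\}\le\frac{e^{n\rC+t}}{M}\,Q(B).
\]
\end{Lemma}
\begin{IEEEproof}
Let $q$ be the density of $Q$. Given $W=w$, the density $p_w(\by^n)$ of $\bY^n$ is the product over~$k$ of the noise density evaluated at $\by_k-f_k(w,\by^{k-1})$. Thus
\[
\log\frac{p_W(\bY^n)}{q(\bY^n)}
=n\rC+\sum_{\ell=1}^L\bigg(\frac{\|Y_\ell^n\|^2}{2\Lambda_\ell}-\frac{\|Z_\ell^n\|^2}{2N_\ell}\bigg)
=n\rC+S+\sum_{\ell=1}^L\frac{\|X_\ell^n\|^2-nP_\ell}{2\Lambda_\ell}.
\]
Replacing each $\Lambda_\ell$ by $\Lambda$ cannot decrease the last sum, because $\Lambda_\ell\ge\Lambda$ with equality unless $P_\ell=0$. By~\eqref{power}, that sum is therefore nonpositive. So $S\le t$ implies $p_W(\bY^n)\le e^{n\rC+t}q(\bY^n)$ almost surely, and the probability in question is at most
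\[
\frac1M\sum_{w=1}^M e^{n\rC+t}\,Q\big(B\cap\varphi^{-1}(w)\big)=\frac{e^{n\rC+t}}{M}\,Q(B).
\]
\end{IEEEproof}

\subsection{Comparison with Deterministic Inputs}
For a \emph{deterministic} array $\bx^m$ with energy vector $\bs$, define
\begin{equation}
G_m(\bs,t)=\Pr\bigg\{\sum_{k=1}^m u(\bx_k,\bZ_k)>t\bigg\}. \label{defG}
\end{equation}
This does not depend on which such array is chosen. Indeed, the sum is a function of the pairs $(\langle x_\ell^m,Z_\ell^m\rangle,\|Z_\ell^m\|^2)$, $1\le\ell\le L$. These pairs are independent, and by spherical symmetry of $Z_\ell^m$, the law of the $\ell$th pair depends on $x_\ell^m$ only through its norm.

Call a random array $\bX^m$ \emph{causal} if each $\bX_k$ is a function of $(W,\bZ^{k-1})$. Applying~\eqref{channel} recursively shows that the input of a feedback code is causal.
\medskip
\begin{Lemma}\label{lemCompare}
For every causal $\bX^m$, every $\bs\in[0,\infty)^L$ and every $t\in\mathbb R$,
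\begin{equation}
\Pr\bigg\{\en(\bX^m)=\bs,\ \sum_{k=1}^m u(\bX_k,\bZ_k)>t\bigg\}\le G_m(\bs,t). \label{compare}
\end{equation}
\end{Lemma}
\begin{IEEEproof}
We use induction on~$m$. After conditioning on $W$, the first input is a constant $\bx_1$. If $m=1$, the left side of~\eqref{compare} is either $0$ or $G_1(\bs,t)$.

Let $m>1$ and put $\bs'=\bs-\en(\bx_1)$. If $\bs'$ has a negative coordinate, the event in~\eqref{compare} is empty. Otherwise, condition on $\bZ_1$. The remaining $m-1$ inputs are causal with respect to the remaining noise, and the event requires their energy vector to be~$\bs'$. By the induction hypothesis, the left side of~\eqref{compare} is at most
\[
\E\big[G_{m-1}\big(\bs',\,t-u(\bx_1,\bZ_1)\big)\big].
\]
Since $\bs'$ does not depend on $\bZ_1$, this is the probability~\eqref{defG} for the deterministic array formed by $\bx_1$ followed by any fixed array of length $m-1$ with energy vector~$\bs'$. The combined array has energy vector~$\bs$, so the probability equals $G_m(\bs,t)$.
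\end{IEEEproof}

\section{Proof of Theorem~\ref{thmMain}}\label{secProof}
Fix $r\in\mathbb R$, and suppose that for infinitely many $n$ there is an $(n,M,P,\varepsilon)$-feedback code with
\begin{equation}
\log M\ge n\rC+r\sqrt n. \label{rate}
\end{equation}
It suffices to show that $\Phi(r/\sqrt{\rV})\le\varepsilon$. Limits in $n$ are taken along these blocklengths.

Fix $\eta>0$ and $\delta\in(0,\Lambda)$, and let
\[
\mathcal T=\big\{\,\big|\|X_\ell^n\|^2-nP_\ell\big|\le n\delta\text{ for all }\ell\,\big\}
\]
be the event that the energies are close to water-filling. Lemma~\ref{lemChange} with $B=\mathbb R^{L\times n}$ and $t=(r-\eta)\sqrt n$, together with~\eqref{rate}, gives
\begin{equation}
1-\varepsilon\le\Pr\{\hat W=W\}\le e^{-\eta\sqrt n}
+\Pr\{\hat W=W,\ \mathcal T^c\}
+\Pr\{\mathcal T,\ S>(r-\eta)\sqrt n\}. \label{split}
\end{equation}
We bound the last two terms in turn.

\subsection{Ruling Out Correct Decoding When the Energies Are Far from Water-Filling}\label{secFar}
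An atypical input energy shows up in the output energy, and such outputs are exponentially rare under~$Q$. To make this precise, write
\begin{equation}
\|Y_\ell^n\|^2-n\Lambda_\ell=\big(\|X_\ell^n\|^2-nP_\ell\big)+D_\ell,
\qquad D_\ell=2\langle X_\ell^n,Z_\ell^n\rangle+\|Z_\ell^n\|^2-nN_\ell. \label{defD}
\end{equation}
The products $X_{\ell,k}Z_{\ell,k}$, $1\le k\le n$, are orthogonal by causality, so
\[
\E\big[\langle X_\ell^n,Z_\ell^n\rangle^2\big]=N_\ell\,\E\big[\|X_\ell^n\|^2\big]\le nPN_\ell,
\qquad\text{while}\qquad
\E\big[(\|Z_\ell^n\|^2-nN_\ell)^2\big]=2nN_\ell^2.
\]
Both $S$ and the $D_\ell$ are fixed linear combinations of these $2L$ variables. Hence
\begin{equation}
\E[S^2]\le Kn\qquad\text{and}\qquad\sum_{\ell=1}^L\E[D_\ell^2]\le Kn, \label{second}
\end{equation}
where $K$ depends only on $P,N_1,\ldots,N_L$.

Let $B$ be the set of $\by^n$ such that $\big|\|y_\ell^n\|^2-n\Lambda_\ell\big|>n\delta/2$ for some~$\ell$. The Chernoff bound for a chi-square variable states that $\Pr\{|\chi_n^2-n|>nx\}\le2e^{-nx^2/8}$ for $0<x<1$ (see, e.g., \cite[Ch.~2]{Wai19}). Taking $x=\delta/(2\Lambda_\ell)$ in row~$\ell$, we get
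\[
Q(B)\le2Le^{-2cn\delta^2},\qquad\text{where }c=\frac1{64\max_\ell\Lambda_\ell^2}.
\]
By~\eqref{defD}, on $\mathcal T^c$ either $\bY^n\in B$ or $|D_\ell|>n\delta/2$ for some~$\ell$. Therefore
\begin{align}
\Pr\{\hat W=W,\ \mathcal T^c\}
&\le\sum_{\ell=1}^L\Pr\{|D_\ell|>n\delta/2\}+\Pr\{S>cn\delta^2\}
+\Pr\{\hat W=W,\ \bY^n\in B,\ S\le cn\delta^2\}\notag\\
&\le\frac{4K}{n\delta^2}+\frac{K}{c^2n\delta^4}+2Le^{-cn\delta^2-r\sqrt n}. \label{far}
\end{align}
The first two terms come from Chebyshev's inequality and~\eqref{second}, and the third from Lemma~\ref{lemChange} and~\eqref{rate}. The bound~\eqref{far} tends to zero.

\subsection{Comparing with a Constant Input When the Energies Are Close to Water-Filling}\label{secNear}
Let $\bar\bx\in\mathbb R^L$ have coordinates $\sqrt{P_\ell+\delta}$, and put $a=\sum_\ell N_\ell/\Lambda_\ell^2$. For the analysis only, add a channel use with fresh noise $\bZ_{n+1}$ and input
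\[
X_{\ell,n+1}=
\begin{cases}
\sqrt{(n+1)(P_\ell+\delta)-\|X_\ell^n\|^2}&\text{on }\mathcal T,\\
0&\text{on }\mathcal T^c.
\end{cases}
\]
On $\mathcal T$ the radicand lies in $[0,\,P_\ell+(2n+1)\delta]$. So by~\eqref{moments} and the independence of $\bX_{n+1}$ and $\bZ_{n+1}$, the added term $U=u(\bX_{n+1},\bZ_{n+1})$ satisfies
\begin{equation}
\E[U^2]\le\rV+a(2n+1)\delta. \label{pad}
\end{equation}
The array $\bX^{n+1}$ is causal, and on $\mathcal T$ it has the same energy vector as $n+1$ copies of~$\bar\bx$. Lemma~\ref{lemCompare} therefore gives
\begin{align}
\Pr\{\mathcal T,\ S>(r-\eta)\sqrt n\}
&\le\Pr\{\mathcal T,\ S+U>(r-2\eta)\sqrt n\}+\Pr\{|U|>\eta\sqrt n\}\notag\\
&\le\Pr\bigg\{\sum_{k=1}^{n+1}u(\bar\bx,\bZ_k)>(r-2\eta)\sqrt n\bigg\}+\Pr\{|U|>\eta\sqrt n\}. \label{near}
\end{align}

\subsection{Combining the Bounds}
By~\eqref{moments}, the summands in~\eqref{near} are i.i.d.\ with mean zero and variance $\rV+a\delta$. Substitute \eqref{far} and~\eqref{near} into~\eqref{split} and let $n\to\infty$. The central limit theorem, and Chebyshev's inequality with~\eqref{pad}, yield
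\[
1-\varepsilon\le1-\Phi\bigg(\frac{r-2\eta}{\sqrt{\rV+a\delta}}\bigg)+\frac{2a\delta}{\eta^2}.
\]
Letting $\delta\downarrow0$ and then $\eta\downarrow0$ gives $\Phi(r/\sqrt{\rV})\le\varepsilon$. This proves Theorem~\ref{thmMain}. \hfill$\blacksquare$

\section{Concluding Remarks}\label{secRemarks}
\subsection{Simplifying Ingredients in the Proof of Theorem~\ref{thmMain}}
Two changes account for the difference from~\cite{FT17}.
\begin{enumerate}
\item All far allocations are detected at once by the single output set~$B$. This removes the power types, the mixture of output distributions, the Lagrangian and Taylor analysis of the capacity function, and the large deviation bounds for individual types. The only exponential tail estimate left concerns independent Gaussian variables under~$Q$ and does not involve the code.
\item Lemma~\ref{lemCompare} holds for an arbitrary encoder, because the energy condition is part of the event and not a hypothesis. The encoder therefore never has to be truncated, and the modified codes of \cite[Def.~8]{FT17} are unnecessary. The lemma also compares probabilities directly, so the moment generating function calculation and Curtiss' theorem disappear.
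\end{enumerate}

\subsection{An Explicit Bound on the Third-Order Term}
In \cite[Sec.~V-B]{FT17}, the lack of a quantitative form of Curtiss' theorem is identified as the obstacle to an explicit remainder. The inequalities \eqref{split}, \eqref{far} and~\eqref{near} hold at each blocklength, so this obstacle does not arise here.
\medskip
\begin{Proposition}\label{propRemainder}
For every $\varepsilon\in(0,1)$,
\[
\log\Mfb\le n\rC+\sqrt{n\rV}\,\Phi^{-1}(\varepsilon)+O(n^{2/5}).
\]
\end{Proposition}

\subsection{Future Work}
We have not optimized the exponent $2/5$. For $L=1$ the third-order term with feedback is $\frac12\log n+O(1)$~\cite{FT15}. Our argument does not decide whether it is $O(\log n)$ for general~$L$.

\appendices
\section{Proof of Proposition~\ref{propRemainder}}
Put $r_0=\sqrt{\rV}\,\Phi^{-1}(\varepsilon)$. Let $n$ be large, and suppose that a code satisfies~\eqref{rate} with some $r\in[r_0,r_0+1]$. Apply \eqref{split}, \eqref{far} and~\eqref{near} with $\delta=n^{-2/9}$ and $\eta=n^{-1/10}$. All constants below depend only on $\varepsilon,P,N_1,\ldots,N_L$.

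Since $n\delta^2=n^{5/9}$ and $n\delta^4=n^{1/9}$, the bound~\eqref{far} is $O(n^{-1/9})$. Next, $|X_{\ell,n+1}|=O(\sqrt{n\delta})=O(n^{7/18})$, so~\eqref{defu} gives $|U|\le K_1n^{7/18}(1+\|\bZ_{n+1}\|^2)$ for a constant~$K_1$. As $\eta\sqrt n=n^{2/5}=n^{7/18+1/90}$, Markov's inequality for the ninth moment gives $\Pr\{|U|>\eta\sqrt n\}=O(n^{-1/10})$.

The Berry--Esseen theorem \cite[Sec.~XVI.5]{Fel71} states that for $m$ i.i.d.\ centered variables with variance $\sigma^2>0$ and third absolute moment~$\rho$, the distribution function of the standardized sum is uniformly within $3\rho/(\sigma^3\sqrt m)$ of~$\Phi$. The summands in~\eqref{near} have variance $\rV+a\delta\ge\rV$ and uniformly bounded third absolute moments. Hence the first term of~\eqref{near} equals
\[
1-\Phi\bigg(\frac{(r-2\eta)\sqrt n}{\sqrt{(n+1)(\rV+a\delta)}}\bigg)+O(n^{-1/2})
=1-\Phi\big(r/\sqrt{\rV}\big)+O(n^{-1/10}).
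\]
Now~\eqref{split} gives $\Phi(r/\sqrt{\rV})\le\varepsilon+O(n^{-1/10})$. Since $\Phi'$ is bounded away from zero on compact intervals, $r\le r_0+K_2n^{-1/10}$ for a constant $K_2>0$. Thus, for large~$n$, no code satisfies~\eqref{rate} with $r=r_0+2K_2n^{-1/10}$, which proves the proposition. \hfill$\blacksquare$

\end{document}
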